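\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\q}{/\!/}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Res}{Res}

\title{The Stable Picard Group of $A(n)$: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Pan and Yan that the stable Picard group of $A(n)$ is $\Z\oplus\Z$ for $n\geq 2$. It is a single induction through Hopf subalgebras of index two, in which each step is read off from the coproduct of the first Milnor generator that is not primitive.
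\end{abstract}

\section{Introduction}

Let $H$ be a finite connected graded cocommutative Hopf algebra over a field $k$. Its stable module category $\Stab(H)$ is symmetric monoidal, and the isomorphism classes of invertible objects form the stable Picard group $\Pic(H)$. This paper concerns the case $H=A(n)$, the subalgebra of the mod $2$ Steenrod algebra generated by $Sq^1,Sq^2,\dots,Sq^{2^n}$. Adams and Priddy \cite{AP} found that
\[\Pic(A(1))=\Z\oplus\Z\oplus\Z/2.\]
Bhattacharya and Ricka \cite{BR} proved that
\[\Pic(A(2))=\Z\oplus\Z\]
and predicted the same answer for larger $n$. Pan and Yan \cite{PY} confirmed this in 2022.

Pan and Yan identify $\Pic(H)$ with the group $\T(H)$ of endotrivial modules, and adapt a method used by Carlson and Th\'evenaz \cite{CT} for $p$-groups. The method turns the triviality of an endotrivial module into the freeness of a module over a quotient Hopf algebra. To prove that freeness they use Palmieri's detection theorem \cite{Pal}, the classification of elementary Hopf subalgebras, the doubling isomorphism, and Milnor basis calculations in several auxiliary families of subalgebras.

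We keep their passage to a quotient, which we reprove as a dimension count, and their starting point, which is Dade's theorem for exterior algebras. None of the four tools just listed is needed. The reason is that one can always choose a very small quotient, whose dual has only two generators. Over this quotient, freeness follows either because two degrees differ or because one cohomology class is nilpotent. The result is a new proof of the following theorem, in which $\sigma(m)$ is the shift of grading and $\Omega$ is the syzygy operator.

\begin{thm}[Corollary \ref{main}]
For every $n\geq 2$, the homomorphism
\[f:\Z\oplus\Z\to\Pic(A(n)),\qquad (m,l)\mapsto[\sigma(m)\Omega^l_{A(n)}(\Z/2)],\]
is an isomorphism.
\end{thm}

Section \ref{prelim} collects the background. Section \ref{reduction} gives two conditions under which stable triviality passes from subalgebras of index two to the whole algebra. Section \ref{An} carries out the induction.

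From now on $k=\Z/2$. Hopf algebras are finite dimensional, graded and connected. They are cocommutative, except for the duals $H_*$ and their Hopf subalgebras, which are commutative. Modules are graded and finite dimensional, and module maps preserve degree.

\section{Preliminaries}\label{prelim}

We write $H^+$ for the augmentation ideal of $H$, and put $(\sigma(m)M)_i=M_{i-m}$. The notation $M\simeq N$ means that $M$ and $N$ are isomorphic in $\Stab(H)$. Equivalently, they are isomorphic once all free summands have been removed.

\subsection{Finite connected graded Hopf algebras}

We use the following standard facts; see \cite{MM} and \cite[Chapter 12]{Mar}.
\begin{itemize}
\item The top degree part of $H$ is spanned by one element $\tau_H$, and it is the socle of $H$. Free, projective and injective $H$-modules coincide.
\item $H$ is free, on either side, over every Hopf subalgebra $Z$. We put $H\q Z=H\otimes_Zk=H/HZ^+$. For an $H$-module $N$ we have $(H\q Z)\otimes N\cong H\otimes_ZN$.
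\item If $S\subset H_*$ is a Hopf subalgebra, then $H_*/S^+H_*$ is dual to a Hopf subalgebra $Z\subset H$. It is normal, so that $HZ^+=Z^+H$, and $S$ is dual to the Hopf algebra $H\q Z$. The assignment $B\mapsto B\q Z$ identifies the Hopf subalgebras of $H$ containing $Z$ with the Hopf subalgebras of $H\q Z$.
\end{itemize}

For an $H$-module $M$ define
\[d_H(M)=\dim M-\dim H\cdot\dim\tau_HM.\]
The next lemma is well known; compare \cite[Lemma 2.1]{CN}.

\begin{lem}\label{count}
$M$ is free if and only if $d_H(M)=0$. If $H\neq k$, then $M\simeq\sigma(m)k$ for some $m$ if and only if $d_H(M)=1$.
\end{lem}
\begin{proof}
Choose homogeneous $x_i\in M$ such that the $\tau_Hx_i$ form a basis of $\tau_HM$, and let $F$ be the free module on the $x_i$. The map $F\to M$ is injective on the socle, hence injective, and it splits because $F$ is an injective module. A complement has dimension $d_H(M)$. It is killed by $\tau_H$, so it has no free summand.
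\end{proof}

\subsection{Endotrivial modules}\label{endo}

An $H$-module $M$ is \emph{endotrivial} if $M\otimes M^*\simeq k$. The stable classes of such modules form a group $\T(H)$ under $\otimes$. In a closed symmetric monoidal category, the inverse of an invertible object is its dual \cite[Proposition A.2.8]{HPS}. Hence
\[\T(H)=\Pic(H).\]
Admitting infinite dimensional modules would give the same group, since an invertible object is compact and so has a finite dimensional representative.

Let $\Omega_HM=H^+\otimes M$ and $\Omega_H^{-1}M=(H^+)^*\otimes M$. These operators are stably inverse to each other, so we have a homomorphism
\[f_H:\Z\oplus\Z\to\T(H),\qquad(m,l)\mapsto[\sigma(m)\Omega_H^lk].\]
Since $H$ is free over any Hopf subalgebra $B$, restriction defines a homomorphism $\Res:\T(H)\to\T(B)$, and
\begin{equation}\label{compat}
\Res\circ f_H=f_B.
\end{equation}

The one classification result that we quote is Dade's theorem \cite{Dade}, in the form that allows any cocommutative coproduct.

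\begin{thm}[Lemma 3.3 of \cite{CN}]\label{dade}
Let $E$ be an ungraded finite dimensional cocommutative Hopf algebra over $\bar k$ which is commutative and local as an algebra. Then every endotrivial $E$-module has the form $\Omega^l\bar k$ up to free summands, for some $l\in\Z$.
\end{thm}

Its graded form is also the starting point of \cite{BR} and \cite{PY}.

\begin{cor}\label{exterior}
If the Hopf algebra $E$ is, as an algebra, exterior on $r\geq2$ generators, then $f_E$ is an isomorphism.
\end{cor}
\begin{proof}
Let $M$ be endotrivial. By Theorem \ref{dade}, some $\Omega_E^{-l}M$ becomes $\bar k\oplus(\text{free})$ when we forget the grading and extend scalars. Neither operation changes $d_E$. Thus $d_E(\Omega_E^{-l}M)=1$, and Lemma \ref{count} shows that $f_E$ is onto.

Suppose $\sigma(m)\Omega_E^lk\simeq k$. If $l\neq0$, then $\dim\Ext^s_E(k,k)$ is bounded in $s$. This is impossible, because $\Ext^*_E(k,k)$ is a polynomial ring on $r\geq 2$ generators. So $l=0$, and then $m=0$.
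\end{proof}

\subsection{Mod 2 Steenrod algebra}\label{steenrod}

We work only with duals. By Milnor's description \cite{Mil} (see also \cite[Chapter 15]{Mar}), the dual of $H=A(n)$ is
\begin{equation}\label{profile}
H_*=k[\xi_1,\dots,\xi_{n+1}]\big/\big(\xi_1^{2^{h(1)}},\dots,\xi_{n+1}^{2^{h(n+1)}}\big)
\end{equation}
with $h(t)=n+2-t$. Here $|\xi_t|=2^t-1$ and
\begin{equation}\label{coproduct}
\Delta\xi_w=\xi_w\otimes1+1\otimes\xi_w+\sum_{\substack{i+j=w\\ i,j\geq1}}\xi_j^{2^i}\otimes\xi_i .
\end{equation}
More generally, let $H\subset A(n)$ be a Hopf subalgebra whose dual is a quotient of $A(n)_*$ of the form \eqref{profile}, for some function $h\geq0$. When $h(t)\geq1$ we put
\[\alpha_t=\xi_t^{2^{h(t)-1}}\in H_*.\]
Then $\alpha_t\neq0$ and $\alpha_t^2=0$. The degrees of the $\alpha_t$ are distinct, since the odd part of $|\alpha_t|$ is $2^t-1$.

For any Hopf algebra $K$, the cobar complex of $K_*$ computes $\Ext^*_K(k,k)$. A primitive $x\in K_*$ thus gives a class $[x]\in\Ext^1_K(k,k)$. There are Steenrod squares $Sq^i:\Ext^s_K(k,k)\to\Ext^{s+i}_K(k,k)$, for $0\leq i\leq s$, whose sum $Sq$ is a ring homomorphism satisfying
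\[Sq[x]=[x^2]+[x]^2\]
for primitive $x$ \cite[Section 11]{May}. The next lemma is a classical use of these operations. The idea goes back to Serre \cite{Ser}; for the Steenrod algebra see \cite{Wil,MW}.

\begin{lem}\label{nilpotent}
Suppose that $h(t)>t$, that $\xi_t$ is primitive in $H_*$, and that
\[\Delta\xi_{2t}=\xi_{2t}\otimes1+1\otimes\xi_{2t}+\xi_t^{2^t}\otimes\xi_t.\]
Let $K$ be dual to the Hopf subalgebra of $H_*$ generated by $\xi_t$ and $\xi_{2t}$. Then $[\alpha_t]$ is nilpotent in $\Ext^*_K(k,k)$.
\end{lem}
\begin{proof}
Put $s=h(t)-1\geq t$ and $y_j=[\xi_t^{2^j}]$, so that $y_s=[\alpha_t]$ and $y_{s+1}=0$. The cobar differential of $\xi_{2t}^{2^{s-t}}$ gives the relation $y_sy_{s-t}=0$. Applying $Sq$ to any relation $y_s^ry_j=0$ gives
\[y_s^{2r}y_{j+1}+y_s^{2r}y_j^2=0.\]
The two terms have different cohomological degrees, so $y_s^{2r}y_{j+1}=0$. After $t$ such steps we reach $y_s^{2^t}y_s=0$.
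\end{proof}

\section{Reduction to Hopf subalgebras}\label{reduction}

The goal of this section is Theorem \ref{reduce}, which supplies the inductive step. We first express the method of \cite{CT} and \cite[Section 3]{PY} as one formula.

\begin{lem}\label{formula}
Let $Z\subset H$ be a normal Hopf subalgebra and $M$ an $H$-module. Then $\tau_ZM$ is an $H\q Z$-module, and
\[d_H(M)=d_Z(M)+\dim Z\cdot d_{H\q Z}(\tau_ZM).\]
\end{lem}
\begin{proof}
We have $Z^+H\tau_Z=HZ^+\tau_Z=0$. Since $H$ is a free left $Z$-module, it follows that $H\tau_Z\subset\tau_ZH$. So $\tau_ZM$ is an $H$-submodule of $M$, and it is killed by $HZ^+$.

A homogeneous basis of $H$ as a right $Z$-module maps to a basis of $H\q Z$. Its element $b$ of highest degree maps to $\tau_{H\q Z}$ and satisfies $b\tau_Z=\tau_H$. Hence $\tau_HM=\tau_{H\q Z}(\tau_ZM)$ and $\dim H=\dim Z\cdot\dim H\q Z$. Substituting these into the definition of $d$ gives the formula.
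\end{proof}

\begin{defi}
An \emph{exterior primitive} of $H_*$ is a nonzero homogeneous primitive $\alpha$ with $\alpha^2=0$. In this case $1$ and $\alpha$ span a Hopf subalgebra of $H_*$. We write $H_\alpha\subset H$ for the corresponding normal Hopf subalgebra. It has index two, and its dual is $H_*/(\alpha)$.
\end{defi}

Both parts of the next lemma are familiar from the study of freeness over the Steenrod algebra; compare \cite{AM,MW}.

\begin{lem}\label{free}
Let $\alpha\in K_*$ be an exterior primitive, and let $N$ be a $K$-module which is free over $K_\alpha$. Then $N$ is free over $K$ if one of the following holds:
\begin{enumerate}
\item[(1)] $N$ is also free over $K_\beta$, for an exterior primitive $\beta$ with $|\beta|\neq|\alpha|$;
\item[(2)] $[\alpha]$ is nilpotent in $\Ext^*_K(k,k)$.
\end{enumerate}
\end{lem}
\begin{proof}
The class $[\alpha]$ is that of the extension
\[0\to\sigma(|\alpha|)k\to K\q K_\alpha\to k\to0.\]
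Regard it as a stable map $a:\Omega_Kk\to\sigma(|\alpha|)k$. When we tensor the extension with $N$, the middle term becomes the free module $K\otimes_{K_\alpha}N$. Therefore
\[a\otimes N:\Omega_KN\to\sigma(|\alpha|)N\]
is a stable isomorphism.

In case (1) we obtain $\sigma(|\alpha|)N\simeq\Omega_KN\simeq\sigma(|\beta|)N$. The non-free part of $N$ is thus isomorphic to a nontrivial shift of itself. Being finite dimensional, it is zero.

In case (2), the map $a^{\otimes r}$ represents $[\alpha]^r$, so it is stably zero for large $r$. But $a^{\otimes r}\otimes N$ is a composite of $r$ stable isomorphisms. Hence $N\simeq0$.
\end{proof}

\begin{thm}\label{reduce}
Let $S\subsetneq H_*$ be a proper Hopf subalgebra with dual $K$, and let $\alpha\in S$ be an exterior primitive. Let $M$ be an $H$-module with $M\simeq k$ over $H_\alpha$. Then $M\simeq k$ over $H$ if one of the following holds:
\begin{enumerate}
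\item[(1)] $M\simeq k$ over $H_\beta$, for an exterior primitive $\beta\in S$ with $|\beta|\neq|\alpha|$;
\item[(2)] $[\alpha]$ is nilpotent in $\Ext^*_K(k,k)$.
\end{enumerate}
\end{thm}
\begin{proof}
Write $K=H\q Z$ and $N=\tau_ZM$. Since $S$ is proper, $Z\neq k$. Since $\alpha\in S$, we have $Z\subset H_\alpha$ and $H_\alpha\q Z=K_\alpha$.

Now $M\simeq k$ over both $H_\alpha$ and $Z$, so $d_{H_\alpha}(M)=d_Z(M)=1$. Lemma \ref{formula}, applied to $Z\subset H_\alpha$, shows that $N$ is free over $K_\alpha$. In case (1) it is free over $K_\beta$ for the same reason. In either case $N$ is free over $K$ by Lemma \ref{free}.

Lemma \ref{formula}, applied to $Z\subset H$, then gives $d_H(M)=1$. So $M\simeq\sigma(m)k$ over $H$, and restriction to $Z$ shows that $m=0$.
\end{proof}

\section{Endotrivial group of $A(n)$}\label{An}

Fix $n\geq2$. Let $O\subset A(n)$ be the exterior Hopf subalgebra on the Milnor primitives $Q_{n-1}$ and $Q_n$, so that
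\[O_*=k[\xi_n,\xi_{n+1}]/(\xi_n^2,\xi_{n+1}^2).\]
Let $\mathcal F$ be the set of Hopf subalgebras $H\subset A(n)$ whose dual has the form \eqref{profile} with $h(n)\geq 1$ and $h(n+1)\geq1$. Each of them contains $O$, and $A(n)\in\mathcal F$.

Suppose that $H\in\mathcal F$ and that $\xi_t$ is nonzero and primitive in $H_*$. Then $\alpha_t$ is an exterior primitive, and passing from $H$ to $H_{\alpha_t}$ just lowers $h(t)$ by one. Therefore
\begin{equation}\label{stay}
H_{\alpha_t}\in\mathcal F\quad\text{if } t<n \text{ or } h(t)\geq2.
\end{equation}

\begin{prop}\label{inj}
The map $\Res:\T(A(n))\to\T(O)$ is injective.
\end{prop}
\begin{proof}
Let $M$ be an endotrivial $A(n)$-module with $M\simeq k$ over $O$. We prove that $M\simeq k$ over every $H\in\mathcal F$, by induction on $\dim H$.

Suppose first that every $\xi_t$ is primitive in $H_*$. Then $H$ is a tensor product of truncated divided power algebras, and so it is an exterior algebra. By Corollary \ref{exterior} and \eqref{compat}, the restriction $\T(H)\to\T(O)$ is an isomorphism. Hence $M\simeq k$ over $H$.

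Otherwise, let $w\leq n+1$ be the least index such that $\xi_w$ is not primitive. Consider a nonzero term $\xi_j^{2^i}\otimes\xi_i$ of the sum in \eqref{coproduct}, where $i+j=w$. The elements $\xi_i$ and $\xi_j$ are nonzero and primitive, and $h(j)>i\geq1$. Moreover $i\leq j$. Indeed, if $i>j$, then $\xi_j^{2^j}\otimes\xi_j\neq0$, so $\xi_{2j}$ is not primitive although $2j<w$. This leaves two cases.

\smallskip
\emph{Case 1: some nonzero term has $i<j$.}
Then $i<j\leq n$ and $h(j)\geq2$. By \eqref{stay} and induction, $M\simeq k$ over both $H_{\alpha_i}$ and $H_{\alpha_j}$. The Hopf subalgebra $S\subset H_*$ generated by $\alpha_i$ and $\alpha_j$ is proper, since it does not contain $\xi_{n+1}$. As $|\alpha_i|\neq|\alpha_j|$, Theorem \ref{reduce}(1) gives $M\simeq k$ over $H$.

\smallskip
\emph{Case 2: the only nonzero term has $i=j=t$.}
Then $h(t)>t\geq 1$. By \eqref{stay} and induction, $M\simeq k$ over $H_{\alpha_t}$. Let $S\subset H_*$ be the Hopf subalgebra generated by $\xi_t$ and $\xi_{2t}$. Since $n\geq2$, we have $\{t,2t\}\neq\{n,n+1\}$. So $S$ omits $\xi_n$ or $\xi_{n+1}$, and is proper. By Lemma \ref{nilpotent}, condition (2) of Theorem \ref{reduce} holds for $\alpha_t$. Hence $M\simeq k$ over $H$.
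\end{proof}

\begin{remark}
The hypothesis $n\geq2$ was used only to see that $S$ is proper in Case 2. For $n=2$, the induction passes from $h=(3,2,1)$ to $(2,2,1)$, then to $(1,2,1)$, and finally to the exterior algebras $(0,2,1)$ and $(1,1,1)$. These are the subalgebras used in \cite{BR}. The first two steps there also rest on the nilpotence of $[\alpha_1]$, combined with a descent spectral sequence and a numerical bound on the order of nilpotence. Theorem \ref{reduce} needs no such bound.
\end{remark}

\begin{thm}\label{T}
For $n\geq2$, the map $f_{A(n)}:\Z\oplus\Z\to\T(A(n))$ is an isomorphism.
\end{thm}
\begin{proof}
By \eqref{compat} and Corollary \ref{exterior}, the composite $\Res\circ f_{A(n)}=f_O$ is an isomorphism. So $\Res:\T(A(n))\to\T(O)$ is onto, and it is injective by Proposition \ref{inj}. Thus $f_{A(n)}=\Res^{-1}\circ f_O$ is an isomorphism.
\end{proof}

Since $\T(A(n))=\Pic(A(n))$ by Section \ref{endo}, we have proved the theorem of Pan and Yan.

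\begin{cor}\label{main}
For every $n\geq2$, the homomorphism
\[f:\Z\oplus\Z\to\Pic(A(n)),\qquad(m,l)\mapsto[\sigma(m)\Omega^l_{A(n)}(\Z/2)],\]
is an isomorphism.
\end{cor}

\begin{thebibliography}{99}

\bibitem{AM} J.~F. Adams and H.~R. Margolis, Modules over the Steenrod algebra, \emph{Topology} 10 (1971), 271--282.

\bibitem{AP} J.~F. Adams and S.~B. Priddy, Uniqueness of $BSO$, \emph{Math. Proc. Cambridge Philos. Soc.} 80 (1976), 475--509.

\bibitem{BR} P. Bhattacharya and N. Ricka, The stable Picard group of $\mathcal A(2)$, arXiv:1702.01493 (2017).

\bibitem{CN} J.~F. Carlson and D.~K. Nakano, Endotrivial modules for finite group schemes, \emph{J. Reine Angew. Math.} 653 (2011), 149--178. Numbering as in arXiv:0906.3145.

\bibitem{CT} J.~F. Carlson and J. Th\'evenaz, Torsion endo-trivial modules, \emph{Algebr. Represent. Theory} 3 (2000), 303--335.

\bibitem{Dade} E.~C. Dade, Endo-permutation modules over $p$-groups I, II, \emph{Ann. of Math.} 107 (1978), 459--494, and 108 (1978), 317--346.

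\bibitem{HPS} M. Hovey, J.~H. Palmieri and N.~P. Strickland, Axiomatic stable homotopy theory, \emph{Mem. Amer. Math. Soc.} 128 (1997), no. 610.

\bibitem{Mar} H.~R. Margolis, \emph{Spectra and the Steenrod Algebra}, North-Holland, 1983.

\bibitem{May} J.~P. May, A general algebraic approach to Steenrod operations, in \emph{The Steenrod Algebra and its Applications}, Lecture Notes in Math. 168, Springer, 1970, 153--231.

\bibitem{MW} H. Miller and C. Wilkerson, Vanishing lines for modules over the Steenrod algebra, \emph{J. Pure Appl. Algebra} 22 (1981), 293--307.

\bibitem{Mil} J. Milnor, The Steenrod algebra and its dual, \emph{Ann. of Math.} 67 (1958), 150--171.

\bibitem{MM} J. Milnor and J.~C. Moore, On the structure of Hopf algebras, \emph{Ann. of Math.} 81 (1965), 211--264.

\bibitem{Pal} J.~H. Palmieri, A note on the cohomology of finite-dimensional cocommutative Hopf algebras, \emph{J. Algebra} 188 (1997), 203--215.

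\bibitem{PY} J. Pan and R. Yan, The stable Picard group of $A(n)$, arXiv:2212.09985 (2022).

\bibitem{Ser} J.-P. Serre, Sur la dimension cohomologique des groupes profinis, \emph{Topology} 3 (1965), 413--420.

\bibitem{Wil} C. Wilkerson, The cohomology algebras of finite dimensional Hopf algebras, \emph{Trans. Amer. Math. Soc.} 264 (1981), 137--150.

\end{thebibliography}

\end{document}
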